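\documentclass{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\isoto}{\xrightarrow{\sim}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
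\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\RHom}{R\underline{Hom}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Dm}{D^{(b)}_{mer}}
\newcommand{\piwa}{(1)^\tau}
\newcommand{\miwa}{(-1)^\tau}
\newcommand{\BG}{\mathbin{\bar\times}BG}

\title{Perversity and Duality of Vanishing Cycles on Rigid Analytic Varieties in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a complete algebraically closed non-archimedean field of any characteristic, and let $\ell$ be a prime invertible in $K$, possibly the residue characteristic. We prove that the $\ell$-power torsion nearby and vanishing cycles of a function on a rigid analytic variety over $K$ are constructible, perverse t-exact and compatible with Verdier duality. In characteristic zero this holds for all Zariski-constructible complexes. In positive characteristic it holds for those which locally come from the spectrum of an affinoid algebra, with arbitrary wild ramification. Counterexamples show that neither this restriction nor the one on $\ell$ can be dropped.
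\end{abstract}

\tableofcontents

\section{Introduction}\label{sec_intro}

For a scheme of finite type over a henselian trait, nearby cycles are constructible by a theorem of Deligne (\cite{Del77}). They are perverse t-exact and commute with duality by theorems of Gabber (\cite[\S4]{Ill94}). Duality for vanishing cycles is due to Beilinson (\cite{Bei87}), and was refined by Lu and Zheng (\cite{LZ19}).

Berkovich defined nearby cycles for non-archimedean analytic spaces and compared them with the algebraic ones (\cite{Ber96}). Using the formalism of Zariski-constructible sheaves of Bhatt and Hansen (\cite{BH22}), Zhou proved perverse t-exactness and duality for an arbitrary function on a rigid analytic variety (\cite[Theorem 1.1]{Zho25a}; see \cite{Zho25b,Yan26} for applications). That theorem assumes that the base field has characteristic zero and that $\ell$ differs from the residue characteristic. Its t-exactness part also assumes finite tor-dimension. We remove these three assumptions. We also show that the duality of vanishing cycles is compatible with the usual isomorphism $i^*\DD\simeq\DD i^!$, which was left open in \cite[Remark 5.9.2]{Zho25a}.

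Fix a complete, non-trivially valued, algebraically closed non-archimedean field $K$ of any characteristic. Fix a prime $\ell\neq\cha K$, and let $\Lambda=\FF_{\ell^r}$ or $\ZZ/\ell^r$. Call a complex on a rigid analytic variety $X$ \emph{meromorphic} if $X$ is covered by affinoids $\Spa A$ on which it comes from $D^b_c(\Spec A)$. Write $\Dm(X)$ for the category of such complexes. If $\cha K=0$, this is the whole Zariski-constructible category $D^{(b)}_{zc}(X)$. Let $G$ be the absolute Galois group of $K((t))$.

In \S\ref{sec_def} we define the functors and compare them with their analogues on $\Spec A$. In \S\ref{sec_fin} we prove constructibility. This is the main difficulty in positive characteristic, because $\Spec A$ is not of finite type over $K[t]$ and wild monodromy has to be bounded along the whole special fibre. In \S\ref{sec_dual} we prove duality and t-exactness, and \S\ref{sec_counter} contains the counterexamples. The positive results are as follows.

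\begin{theorem}[Corollary \ref{cor_fin}, Theorems \ref{thm_dual} and \ref{thm_exact}]\label{thm_main}
Let $f:X\to\AAA^1$ be a function on a rigid analytic variety over $K$, with zero fibre $i:X_0\to X$ and complement $j:X^\times\to X$. Put $\Psi_f=\psi_f[-1]$ and $\Phi_f=\phi_f[-1]$. For every $\CF\in\Dm(X)$, the complexes $\Psi_f\CF$ and $\Phi_f\CF$ are meromorphic, and:\\
(1) if $j^*\CF$ lies in ${}^pD^{\leq0}$ (resp.\ ${}^pD^{\geq0}$), so does $\Psi_f\CF$;\\
(2) if $\CF$ lies in ${}^pD^{\leq0}$ (resp.\ ${}^pD^{\geq0}$), so does $\Phi_f\CF$;\\
(3) the canonical map $g:\Psi_f\DD\CF\to(\DD\Psi_f\CF)(1)$ is an isomorphism in $D(X_0\BG)$;\\
(4) $g$ and the usual isomorphism $\alpha:i^*\DD\CF\isoto\DD i^!\CF$ extend canonically to an isomorphism from the $\mathrm{can}$ triangle of $\DD\CF$ to the dual of the $\mathrm{var}$ triangle of $\CF$:
\begin{equation}\label{eq_main}
\begin{tikzcd}[column sep=large]
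(i^*\DD\CF)[-1]\arrow[r,"\mathrm{sp}"]\arrow[d,"\alpha"] & \Psi_f\DD\CF\arrow[r,"\mathrm{can}"]\arrow[d,"g"] & \Phi_f\DD\CF\arrow[d,"h"]\\
(\DD i^!\CF)[-1]\arrow[r,"\DD(\mathrm{cosp})"] & (\DD\Psi_f\CF)(1)\arrow[r,"\DD(\mathrm{var})"] & \DD(\Phi_f\CF\piwa)(1).
\end{tikzcd}
\end{equation}
\end{theorem}

The topos $X_0\BG$ consists of sheaves on $X_0$ with a continuous $G$-action, and $\piwa$ is the Iwasawa twist. The target of $h$ is the object written $(\DD\Phi_f\CF)\miwa(1)$ in \cite{Zho25a}.

\begin{remark}
One would like the theorem for all Zariski-constructible complexes and all $\ell$. This is false. By Proposition \ref{prop_counter}, t-exactness fails for a Zariski-constructible complex in positive characteristic, for a Zariski-constructible complex on $X^\times$ with no such extension to $X$, and for the constant sheaf when $\ell=\cha K$. In positive characteristic, changing the definition of $\psi_f$ does not help (Remark \ref{rmk_nodef}).
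\end{remark}

\begin{remark}
The closest earlier finiteness theorem in positive characteristic is that of Berkovich for special formal schemes (\cite{Ber15}). The completion of $X$ at a classical point of $X_0$ is special over $K[[t]]$, but its completion along $X_0$ in general is not. Our proof uses Gabber's idea of algebraising in one direction (\cite[V]{ILO14}, applied to affinoids in \cite{GZ24}). It also uses Deligne's device of detecting a complex by its direct image (\cite{Del77}), applied to nodal curves as in \cite{Org06}. For duality, we reduce to $i^*j_*$ by tensoring with local systems, an idea going back to \cite{Bei87}. This replaces the resolution of singularities and the algebraic duality theorem used in \cite{Zho25a}.
\end{remark}

\section*{Conventions}
Rigid analytic varieties are adic spaces locally of finite type over $K$. Sheaves are \'etale sheaves of $\Lambda$-modules, $D(-)$ is the derived $\infty$-category, and functors are derived unless written with $R^0$. Schemes are denoted by $\CX,\CY,\dots$, and $(-)^\an$ is analytification relative to an affinoid algebra. Affinoid algebras are excellent.

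The dualising complex $\omega_X$ is that of \cite[3.21]{BH22} if $\cha K=0$. Otherwise it is the $!$-pullback of $\Lambda$ from the point (\cite{Hub96}, \cite[\S9]{Zav24}). In both cases it is compatible with open restriction, satisfies $i^!\omega_X\simeq\omega_Z$ for a closed immersion $i:Z\to X$, and equals $\Lambda(n)[2n]$ on an $n$-dimensional polydisc. We put $\DD=\RHom(-,\omega_X)$. Results quoted for $\ZZ/\ell^r$ extend to $\FF_{\ell^r}$ by restriction of scalars to $\FF_\ell$.

\section{Definitions and comparison with schemes}\label{sec_def}

This section sets up meromorphic complexes and their nearby cycles. We begin with the results of Gabber that we need.

\begin{theorem}[{\cite{ILO14}}]\label{thm_gabber}
Let $A$ be an affinoid algebra.\\
(1) {\rm(XIII, 1.1.1)} Direct images between finite type $A$-schemes preserve $D^b_c$.\\
(2) {\rm(XVII, 0.2)} Embed $\Spec A$ in $\Spec K\langle x_1,\dots,x_n\rangle$, and let $\omega_A$ be the $!$-restriction of $\Lambda(n)[2n]$. Then $\RHom(-,\omega_A)$ preserves $D^b_c(\Spec A)$ and satisfies biduality there.\\
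(3) {\rm(XV, 1.1.2)} For $j:\Spec A[1/f]\to\Spec A$ and a constructible sheaf $F$, one has $\dim\supp R^nj_*F\leq\dim\supp F-n$. Dimensions are those of closures in $\Spec A$.\\
(4) {\rm(VII, 1.1 and II, 3.2.1)} Let $\CX$ be an integral $A$-scheme of finite type and $\mathcal Z\subsetneq\CX$ a closed subset. There are finitely many finite type maps $\CX_k\to\CX$ with $\CX_k$ regular and the preimage of $\mathcal Z$ the support of a strict normal crossings divisor. Moreover, this family is refined by a Zariski covering of a scheme proper and surjective over $\CX$.
\end{theorem}

We also use that a constructible sheaf on a noetherian scheme embeds in a finite sum of sheaves $\nu_*M$, where $\nu$ is finite with integral source and $M$ is a finite $\Lambda$-module (\cite[IX, 2.14]{SGA4}).

\begin{proposition}\label{prop_comp}
Let $A$ be an affinoid algebra.\\
(1) If $v:\CY\to\CX$ is a separated map of finite type $A$-schemes and $F\in D^b_c(\CY)$, then $(v_*F)^\an\isoto v^\an_*F^\an$.\\
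(2) If $F,F'\in D^b_c(\Spec A)$, then $\RHom(F,F')^\an\isoto\RHom(F^\an,F'^\an)$.\\
(3) The functor $D^b_c(\Spec A)\to D(\Spa A)$ is fully faithful.
\end{proposition}

\begin{proof}
In characteristic zero see \cite[3.7, 3.16]{BH22}. Assume $\cha K>0$, so that $\ell$ is invertible in $K^\circ$.

(1) The proper case is \cite[3.7.2]{Hub96}. By compactification it remains to treat open immersions $v:\CU\to\CX$. Let $C(F)$ be the cone of the comparison map. It commutes with proper direct image. For any finite type $\pi:\CX'\to\CX$ there is a map $\pi^*C(F)\to C(\pi^*F)$, compatible with composition.

First suppose that $\CX$ is regular, that $\CX-\CU$ is a strict normal crossings divisor, and that $F$ is constant. We may take $F=\FF_\ell$. Regular schemes have smooth analytification, as $K$ is algebraically closed. If the divisor is regular, then by purity (\cite[XVI, 3.1.1]{ILO14}, \cite[3.9.1]{Hub96}) both direct images have $\CH^0=\FF_\ell$, have $\CH^1$ of rank one on the divisor and generated by the Kummer class of a local equation, and have no other cohomology. So $C(F)=0$. By iteration, the $!$-restriction of $\FF_\ell$ to any intersection of components of a strict normal crossings divisor commutes with analytification. Mayer--Vietoris now gives $C(F)=0$.

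In general $C(F)\in D^{\geq-1}$ for $F\in D^{\geq0}$. Suppose that $C(F)\in D^{\geq n}$ for all $v$ and all constructible $F\in D^{\geq0}$, and put $T(F)=\CH^nC(F)$. By induction on $n$ it suffices to show $T=0$. We have $T(F)=T(\CH^0F)$, and $T$ is left exact on sheaves. Embed $F$ in a sum of sheaves $\nu_*M$, and extend each $\nu$ to a finite map to $\CX$ by Zariski's main theorem. This reduces us to $\CX$ integral, $\CU$ non-empty and $F$ constant.

If $\pi$ is proper and surjective, then $F\to R^0\pi_*\pi^*F$ is injective. Hence so is $T(F)\to T(\pi_*\pi^*F)=R^0\pi_*T(\pi^*F)$. Pullback of sections of $T$ to a Zariski covering is injective as well. Therefore a local section of $T(F)$ vanishes if its images in $T(F|_{\CX_k})$ vanish, for the $\CX_k$ of Theorem \ref{thm_gabber}.4 with $\mathcal Z=\CX-\CU$. But $T(F|_{\CX_k})=0$ by the regular case.

(2) Resolve $F$ on the left by finite sums of sheaves $v_!\Lambda$, with $v$ \'etale and affine. As $F'$ is bounded below, it suffices to treat $F=v_!\Lambda$. Then $\RHom(F,F')=v_*v^*F'$, and (1) applies.

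(3) By (2) we need $R\Gamma(\Spec A,F)\isoto R\Gamma(\Spa A,F^\an)$. For constant sheaves this is \cite[3.2.3]{Hub96}. It follows for the sheaves $\nu_*M$, and then for all $F$ by taking right resolutions, as in \cite{Han20}.
\end{proof}

\begin{definition}
A complex $\CF\in D(X)$ is \underline{meromorphic} if $X$ has a covering by affinoid opens $\Spa A$ on each of which $\CF\cong F^\an$ for some $F\in D^b_c(\Spec A)$. It lies in ${}^pD^{\leq0}$ if $\dim\supp\CH^n\CF\leq-n$ for all $n$. It lies in ${}^pD^{\geq0}$ if $\DD\CF\in{}^pD^{\leq0}$.
\end{definition}

Meromorphic complexes are locally Zariski-constructible. If $\cha K=0$, then $\Dm(X)=D^{(b)}_{zc}(X)$ by \cite[3.5, 3.7]{BH22}, and the two conditions define the perverse t-structure of \cite[\S4]{BH22}.

\begin{corollary}\label{cor_stable}
$\Dm(X)$ is stable under cones, truncations and $\DD$, and its objects satisfy biduality. For a closed immersion $i$ with complement $j$, the functors $i^*$, $i^!$, $j_!j^*$ and $j_*j^*$ preserve meromorphic complexes.
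\end{corollary}

\begin{proof}
By Proposition \ref{prop_comp}.1, $j_*$ and hence $i^!$ commute with analytification. In particular $\omega_A^\an\simeq\omega_{\Spa A}$. The rest of that proposition transfers all the assertions to $\Spec A$, where they follow from Theorem \ref{thm_gabber}.
\end{proof}

We next recall some facts about $G$. There is a canonical surjection $G\to\ZZ_\ell(1)$ whose kernel $Q$ has order prime to $\ell$. Each open subgroup $H$ has the same structure, so $R\Gamma(H,\Lambda)\cong\Lambda\oplus\Lambda(-1)[-1]$. Let $V_H$ be the module of functions $G/H\to\Lambda$.

Let $Y$ be a rigid analytic variety or a noetherian scheme, and let $q:Y\BG\to Y$ be the projection. A sheaf $M$ on $Y\BG$ splits canonically as $M^Q\oplus M'$. Let $J$ be the augmentation ideal of $R=\Lambda[[\ZZ_\ell(1)]]$, which is free of rank one. The Iwasawa twists are $M(\pm1)^\tau=(J^{\pm1}\otimes_RM^Q)\oplus M'$. The map $\iota:M\to M\miwa$ is induced by $J\subset R$ on the first summand and is the identity on the second. On sheaves with trivial action, Iwasawa and Tate twists agree. By \cite[\S2.1, Lemma 2.9]{LZ19} there is a natural distinguished triangle
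\begin{equation}\label{eq_iw}
q^*q_*M\to M\xrightarrow{\iota}M\miwa\to.
\end{equation}
If $M$ is represented by a complex on whose terms $\iota$ is surjective, this is the exact sequence $0\to M^G\to M\to M\miwa\to0$. It follows that $q_*$ has cohomological dimension one, commutes with colimits and with pullback in $Y$, and satisfies the projection formula. We have $q_*(M\otimes V_H)=R\Gamma(H,M)$, and the colimit of these complexes over $H$ is the underlying complex of $M$. In particular,
\begin{equation}\label{eq_detect}
M=0\quad\text{if}\quad q_*(M\otimes V_H)=0\text{ for all open }H\subseteq G.
\end{equation}

Put $q^!=q^*(1)[1]$. Twisting the boundary map of \eqref{eq_iw} by $\piwa$ gives a natural map $u_M:M\to q^!q_*M$. Tensoring the above exact sequence with a flat resolution of $N\in D(Y)$ gives the corresponding sequence for $q^*N\otimes M$. So, under the projection formula,
\begin{equation}\label{eq_lin}
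u_{q^*N\otimes M}\simeq\id_{q^*N}\otimes u_M.
\end{equation}

By the Katz--Gabber theorem (\cite[1.4.1]{Kat86}), the map from $G$ to the algebraic fundamental group of $\Gm$ has a canonical retraction. This gives a pro-finite \'etale $G$-torsor over $\Gm$ whose restriction to $K((t))$ is a separable closure. In characteristic zero it is the Kummer tower.

\begin{definition}\label{def_psi}
Let $f:X\to\AAA^1$ be a function on a rigid analytic variety. The inclusion $j$ and the pullback of the torsor define a map of topoi $\tilde\jmath:X^\times\to X\BG$ with $q\tilde\jmath=j$. The \underline{nearby cycle} functor is
\[\psi_f=i^*\tilde\jmath_*:D(X^\times)\to D(X_0\BG).\]
For $\CF\in D(X)$ we write $\psi_f\CF$ for $\psi_fj^*\CF$. Adjunction gives $\mathrm{sp}:q^*i^*\CF\to\psi_f\CF$. Its cone $\mathrm{can}:\psi_f\CF\to\phi_f\CF$ is the \underline{vanishing cycle} complex. The same definitions apply to a noetherian $K[t]$-scheme, $f$ being the image of $t$.
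\end{definition}

We often omit $f$. The functor $\psi$ is lax symmetric monoidal. Let $p_H:X^\times_H\to X^\times$ be the finite covering attached to $H$, and put $\CV_H=\tilde\jmath^*V_H=p_{H*}\Lambda$. As $V_H$ is finite free and $q_*$ commutes with $i^*$, we have
\begin{equation}\label{eq_twist}
q_*\psi\CF\simeq i^*j_*\CF,\qquad\psi(\CF\otimes\CV_H)\simeq\psi\CF\otimes V_H\qquad(\CF\in D(X^\times)).
\end{equation}
Thus the underlying complex of $\psi\CF$ is $\varinjlim_Hi^*j_*p_{H*}p_H^*\CF$. In characteristic zero this is \cite[Definition 2.1]{Zho25a}. In any characteristic, the germ of the torsor at $0$ is the covering used in \cite[\S4]{Ber96}.

Let $\CF\in D(X)$, and let $\partial:i^*j_*j^*\CF\to i^!\CF[1]$ be the boundary map. Following \cite[Definition 2.8]{Zho25a}, take the cones of the maps in $q^*i^*\CF\to q^*q_*\psi\CF\to\psi\CF$ and of their composite. After twisting by $\piwa$, the octahedron yields the $\mathrm{var}$ triangle
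\begin{equation}\label{eq_var}
\phi\CF\piwa\xrightarrow{\mathrm{var}}\psi\CF\xrightarrow{\mathrm{cosp}}q^!i^!\CF[1]\to,\qquad\mathrm{cosp}=q^!\partial\circ u_{\psi\CF}.
\end{equation}

\begin{lemma}\label{lem_basic}
On bounded below complexes over noetherian $K[t]$-schemes, $\psi$ commutes with proper direct image and with pullback along regular morphisms. For an affinoid algebra $A$, $f\in A$ and $F\in D^b_c(\Spec A)$, one has $(\psi F)^\an\isoto\psi(F^\an)$.
\end{lemma}

\begin{proof}
It suffices to check these for each $i^*j_*p_{H*}p_H^*$. They follow respectively from proper base change, regular base change (\cite[XIV, 2.5.3]{ILO14}) and Proposition \ref{prop_comp}.1.
\end{proof}

\section{Finiteness}\label{sec_fin}

This section takes place on schemes. Call a noetherian $K[t]$-scheme $\CX$ \underline{good} if $\psi F$ has constructible cohomology sheaves for every $F\in D^b_c(\CX)$.

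\begin{theorem}\label{thm_fin}
For every affinoid algebra $A$ and every $f\in A$, the scheme $\Spec A$ is good.
\end{theorem}

Two kinds of regular morphisms will occur besides smooth ones. The first are adic completions of excellent rings. The second are the maps $\Spec A'\to\CX$, where $\CX$ is affine of finite type over an affinoid algebra and $\Spa A'$ is open in $\CX^\an$. These are regular because they induce isomorphisms of completed local rings at closed points and $\CX$ is excellent.

\begin{lemma}\label{lem_red}
Let $\CX$ be a noetherian $K[t]$-scheme.\\
(1) Let $\CY_k\to\CX$ be finitely many regular maps of noetherian schemes whose images cover $\CX_0$, and let $F\in D^b_c(\CX)$. If every $\psi(F|_{\CY_k})$ has constructible cohomology, so does $\psi F$.\\
(2) Let $\nu$ be a finite map of noetherian schemes and $N$ a sheaf. If $\nu_*N$ is constructible, so is $N$.\\
(3) Suppose that every integral scheme $\CY$ finite over $\CX$ admits a proper surjection $\CY'\to\CY$ such that $\psi(M_{\CY'})$ has constructible cohomology for all finite $\Lambda$-modules $M$. Then $\CX$ is good.
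\end{lemma}

\begin{proof}
On a noetherian scheme, the constructible sheaves are the noetherian ones, and every sheaf is their filtered union (\cite[IX, 2.9]{SGA4}). So a sheaf is constructible if its pullback along a surjection is. With Lemma \ref{lem_basic} this gives (1). For (2), note that $\nu^*\nu_*N\to N$ is surjective.

For (3), we show by induction on $n$ that $\CH^n\psi F$ is constructible for all constructible sheaves $F$. Embed $F$ in a sum of sheaves $\nu_*M$, and replace the source $\CY$ of each $\nu$ by $\CY'$. We obtain a map $F\to E$, injective on $\CH^0$, where $E$ is a finite sum of derived direct images of sheaves $M_{\CY'}$. By Lemma \ref{lem_basic}, $\psi E$ has constructible cohomology. The cone $E'$ lies in $D^b_c\cap D^{\geq0}$, so $\CH^{n-1}\psi E'$ is constructible by induction. We conclude by the exact sequence $\CH^{n-1}\psi E'\to\CH^n\psi F\to\CH^n\psi E$.
\end{proof}

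The next lemma raises the dimension by one in an algebraic direction.

\begin{lemma}\label{lem_curve}
Assume Theorem \ref{thm_fin} in dimension $<d$. Let $B$ be an affinoid domain of dimension $d-1$ and $f\in B$. Then $\Spec E$ is good for every \'etale $B[x]$-algebra $E$.
\end{lemma}

\begin{proof}
First, every proper $B$-scheme $\CY$ of dimension $<d$ is good. Indeed, $\CY^\an$ is covered by finitely many affinoids $\Spa A_k$, each lying over an affine open of $\CY$. The maps $\Spec A_k\to\CY$ are regular. Their images contain all closed points, so by flatness they cover $\CY$. Lemma \ref{lem_red}.1 applies.

By Zariski's main theorem, $\Spec E$ is open in a finite $\PP^1_B$-scheme. Goodness passes to open subschemes. It therefore suffices to verify the condition of Lemma \ref{lem_red}.3 for $\CY$ integral and finite over $\PP^1_B$. By the first paragraph we may assume $\dim\CY=d$. Then $\CY\to\Spec B$ is projective with one-dimensional generic fibre. After a finite extension of $\mathrm{Frac}\,B$, the normalisation of a component of this fibre is smooth and geometrically connected. De Jong's theorem (\cite[2.4]{dJ97}) then gives an alteration $\CB'\to\Spec B$, a proper nodal curve $\pi:\CY'\to\CB'$, and a surjective $B$-map $\CY'\to\CY$. The scheme $\CB'$ is good by the first paragraph.

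Let $\pi_0$ be the map of zero fibres, and define $N$ by the triangle
\[\pi_0^*\psi(M_{\CB'})\to\psi(M_{\CY'})\to N\to.\]
The first term has constructible cohomology, and hence so does its direct image under $\pi_0$. So does $\pi_{0*}\psi(M_{\CY'})\simeq\psi(\pi_*M_{\CY'})$, because $\CB'$ is good. Thus $\pi_{0*}N$ has constructible cohomology. By smooth base change, $N$ is supported on the non-smooth locus of $\pi$, which is finite over $\CB'$. Hence $\CH^n\pi_{0*}N=\pi_{0*}\CH^nN$, and $\CH^nN$ is constructible by Lemma \ref{lem_red}.2. It follows that $\psi(M_{\CY'})$ has constructible cohomology.
\end{proof}

To find such a direction on an affinoid, we use a Noether normalisation whose branch locus does not contain the special fibre. For an affinoid $K\langle s\rangle$-algebra $A$, \underline{shrinking} means replacing $(A,s)$ by $(A\langle s/\epsilon\rangle,s/\epsilon)$ for a small $\epsilon\in K^\times$. This does not change $A/s$. By quasi-compactness, we can shrink $\Spa A$ into any open neighbourhood of $V(s)$.

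\begin{lemma}\label{lem_noether}
Let $A$ be an affinoid $K\langle s\rangle$-algebra in which $s$ is not a zero divisor. Suppose $A/s$ is reduced of pure dimension $d-1\geq1$. Put $B=K\langle s,x_1,\dots,x_{d-2}\rangle$. After shrinking, there are a finite $K\langle s\rangle$-algebra map $B\langle x\rangle\to A$ and a monic polynomial $w\in B^\circ[x]$ such that $A[1/w]$ is \'etale over $B\langle x\rangle[1/w]$.
\end{lemma}

\begin{proof}
We use that a map of affinoid algebras is finite if and only if the map of their reductions $A^\circ/A^{\circ\circ}$ is finite (\cite[6.3.5/1]{BGR84}).

There is a finite, generically \'etale injection $T_0=K\langle x_1,\dots,x_{d-1}\rangle\to A/s$. Indeed, take a Noether normalisation $x_k\mapsto y_k$. In characteristic zero it is generically \'etale. In characteristic $p$, choose a smooth classical point on each irreducible component of $\Spa(A/s)$. Choose $z_1,\dots,z_{d-1}\in A/s$ of norm $<1$ whose differentials form a basis at each of these points. The map $x_k\mapsto y_k^p+z_k$ is finite by the criterion above, and it is \'etale at the chosen points.

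Let $a_1,\dots,a_m\in A^\circ$ be affinoid generators of $A$. The reduction of $A/s$ is finite over that of $T_0$. So there are monic $P_k\in T_0^\circ[Y]$ and $\rho\in|K^\times|$ with $|P_k(a_k)|\leq\rho<1$ on $V(s)$. Lift the $x_k$ to $A$. After shrinking, $|x_k|\leq1$ and $|P_k(a_k)|\leq\rho$ hold on all of $\Spa A$, and $A$ is generated by the $a_k$ and the new $s$. We get a map $T=K\langle s,x_1,\dots,x_{d-1}\rangle\to A$. The reduction of $A$ is finite over the subalgebra generated by $s$ and the $a_k$, and these elements are integral over the reduction of $T$. Hence $T\to A$ is finite.

The algebra $A\otimes_TT_{(s)}$ is finite and torsion-free over the discrete valuation ring $T_{(s)}$, and its special fibre is \'etale. So it is \'etale, and $A[1/w]$ is \'etale over $T[1/w]$ for some $w\in T$ with non-zero image $w_0\in T_0$. After an automorphism of $T_0$, $w_0$ is distinguished in $x=x_{d-1}$ (\cite[5.2.4/1]{BGR84}). After shrinking, $\|w-w_0\|<\|w_0\|$, so $w$ is distinguished as well. By Weierstrass preparation it is a unit times a monic polynomial in $B^\circ[x]$.
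\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fin}]
We use induction on $d=\dim A$. By Lemma \ref{lem_red}.3, it suffices to take a normal affinoid domain $A$ of dimension $d$, and to find a finite surjection $\Spec A'\to\Spec A$ on which constant sheaves $M$ have constructible nearby cycles. If $f$ is zero or a unit, then $\psi=0$. This settles $d=0$, and we exclude these cases from now on.

Suppose $d=1$. The zero fibre is finite. At each of its points the completed local ring is $K[[s]]$, finite over $K[[t]]$. By regular base change, the stalk of $\psi M$ is the cohomology of $K((s))\otimes_{K((t))}K((t))^{\mathrm{sep}}$. This ring is a finite product of separably closed fields, so the stalk is finite. Now let $d\geq2$.

\underline{Step 1}. We make the special fibre reduced. Epp's theorem (\cite{Epp73}, corrected in \cite{Kuh03}; see \cite[09F9]{Stacks}) concerns an extension $R\subset S$ of discrete valuation rings. In positive residue characteristic, it assumes that the largest perfect subfield of the residue field of $S$ is separable algebraic over the residue field of $R$. It asserts that all ramification indices become $1$ after normalised base change to some finite extension of $\mathrm{Frac}\,R$.

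Apply this to $K[t]_{(t)}\subset A_{\mathfrak p}$, for each of the finitely many primes $\mathfrak p$ minimal over $f$. To check the hypothesis, complete $A/\mathfrak p$ at a smooth classical point. This embeds the residue field in $\mathrm{Frac}\,K[[y_1,\dots,y_{d-1}]]$. A non-zero element which is a $p^n$-th power for all $n$ is a unit of the power series ring, by factoriality, and is therefore constant. Next, ramification index $1$ persists under any further finite extension $R\subset R'$. Indeed, the residue fields of $R$ and $R'$ are all equal to $K$, so each maximal ideal of $S\otimes_RR'$ is generated by a uniformiser of $R'$. Thus one finite extension $L/K(t)$ works for all $\mathfrak p$.

Let $C$ be the normalisation of $\AAA^1$ in $L$, and let $A'$ be the normalisation of $(A\otimes_{K[t]}\CO(C))_{\mathrm{red}}$. For $c\in C$ above $0$, the fibre of $\Spec A'$ over $c$ is a generically reduced Cartier divisor on a normal scheme, so it is reduced. Choose a disc $\Spa K\langle s\rangle\subset C^\an$ centred at $c$. Its preimage in $\Spa A'$ is an affinoid open. By Lemma \ref{lem_red}.1 it suffices to treat these opens, and we may shrink them. We rename one of them $\Spa A$. Then $f\in K\langle s\rangle$, and, unless $V(s)$ is empty, Lemma \ref{lem_noether} gives a finite map $\nu:\Spec A\to\Spec B\langle x\rangle$, \'etale outside $V(w)$. By Lemma \ref{lem_red}.2 it suffices to treat the sheaf $\nu_*M$.

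\underline{Step 2}. We algebraise along $V(w)$. The affinoid $V(w)$ has dimension $<d$, so it is good. Hence we may replace $\nu_*M$ by the extension by zero $F$ of the local system $\nu_*M|_{\{w\neq0\}}$.

On $\{w\neq0\}$ the sheaf $F$ is \'etale locally constant. The map $\Spec B\langle x\rangle\to\Spec B$ is regular, $f$ lies in $B$, and $\Spec B$ is good. So $\psi F$ has constructible cohomology on $\{w\neq0\}$.

It remains to study $\psi F|_{V(w)}$. By Weierstrass division, $B[x]/w^n=B\langle x\rangle/w^n$ for all $n$. So $B[x]$ and $B\langle x\rangle$ have the same $w$-adic completion $\widehat R$. Let $R^h$ be the henselisation of $B[x]$ along $w$. By Elkik's theorem (\cite{Elk73}, \cite[5.4.53]{GR03}), $R^h[1/w]$ and $\widehat R[1/w]$ have equivalent categories of finite \'etale algebras. Hence there are an \'etale $B[x]$-algebra $E$ with $E/w=B[x]/w$, and a local system on $\Spec E[1/w]$, whose extension by zero $F'$ has the same pullback to $\Spec\widehat R$ as $F$. The two maps
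\[\Spec B\langle x\rangle\leftarrow\Spec\widehat R\to\Spec E\]
are regular $B$-maps and are isomorphisms on $V(w)$. Lemma \ref{lem_basic} gives $\psi F|_{V(w)}\cong\psi F'|_{V(w)}$. The latter has constructible cohomology by Lemma \ref{lem_curve}.
\end{proof}

\begin{corollary}\label{cor_fin}
Let $f:X\to\AAA^1$ be a function on a rigid analytic variety and $\CF\in\Dm(X)$. Then $\psi_f\CF$ and $\phi_f\CF$ are meromorphic.
\end{corollary}

\begin{proof}
Locally $\CF=F^\an$, and $\psi\CF=(\psi F)^\an$ by Lemma \ref{lem_basic}. The complex $\psi F$ has constructible cohomology by Theorem \ref{thm_fin}, and it is bounded by Theorem \ref{thm_gabber}.3. For $\phi$, take the cone of $\mathrm{sp}$.
\end{proof}

\section{Perversity and duality}\label{sec_dual}

We prove duality first and then use it for t-exactness. The idea is that, on applying $q_*$, the map $g$ becomes the known isomorphism $\alpha$. This rests on Poincar\'e duality for $G$, in the following form (\textit{cf.}\ \cite[\S2]{LZ19}).

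\begin{lemma}\label{lem_adj}
The map $u:\id\to q^!q_*$ is the unit of an adjunction between $q_*$ and $q^!$.
\end{lemma}

\begin{proof}
We must show that $\theta:R\mathrm{Hom}(q_*M,N)\to R\mathrm{Hom}(M,q^!N)$, $a\mapsto q^!a\circ u_M$, is an isomorphism. Both sides take colimits in $M$ to limits. So we may take $M=q^*v_!\Lambda\otimes V_H$ with $v$ \'etale. Both sides vanish on the summand of $V_H$ without $Q$-invariants. On $V_H^Q$, the group acts through a finite $\ell$-group, so this module is a successive extension of modules with trivial action. We may thus assume $M=q^*N'$.

Put $P=R\Gamma(G,\Lambda)\cong\Lambda\oplus\Lambda(-1)[-1]$. By \eqref{eq_lin}, $\theta$ is the tensor product of $R\mathrm{Hom}(N',N)$ with the map $\theta_0:P^\vee\to P(1)[1]$ obtained when the space is a point and $N=N'=\Lambda$. The counit $q^*P\to\Lambda$ is $(1,\kappa)$, where $\kappa$ generates $H^1(G,\Lambda(1))$. Its fibre is $\Lambda(-1)[-1]$, mapping to $q^*P$ by $(-\kappa,1)$. So the two components of $u_\Lambda$ are $-\kappa$ and $1$, up to a unit. They form a basis of $H^*(G,\Lambda)$, so $\theta_0$ is an isomorphism.
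\end{proof}

On $Y\BG$ we write $\DD=\RHom(-,q^*\omega_Y)$. For meromorphic complexes this is ordinary Verdier duality with its induced action:

\begin{lemma}\label{lem_underlying}
Let $Y$ be a rigid analytic variety, and let $M\in D(Y\BG)$ have meromorphic underlying complex.\\
(1) Locally on $Y$, an open subgroup of $G$ acts trivially on all $\CH^nM$.\\
(2) The underlying complex of $\DD M$ is the Verdier dual of the underlying complex of $M$.
\end{lemma}

\begin{proof}
(1) Locally only finitely many $\CH^nM$ are non-zero, and each is $F^\an$ for a constructible sheaf $F$ on $\Spec A$. By Proposition \ref{prop_comp}.3 its endomorphisms are those of $F$. They are determined by the stalks at finitely many closed points, one in each connected stratum. The group $G$ acts continuously on these finite stalks.

(2) Restriction to an open subgroup is a localisation of topoi, so it commutes with $\RHom$. By (1) and truncation we may assume $M=q^*N$. We claim that $q^*\DD N\to\DD q^*N$ is an isomorphism. Applying $R\Gamma(H,-)$ gives
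\[\RHom(N,\omega_Y)\otimes R\Gamma(H,\Lambda)\to\RHom(N,\omega_Y\otimes R\Gamma(H,\Lambda)).\]
This is an isomorphism because $R\Gamma(H,\Lambda)$ is perfect. Now use \eqref{eq_detect}.
\end{proof}

Fix $f:X\to\AAA^1$. Put $\omega_0=\omega_{X_0}=i^!\omega_X$ and $\DD'=\RHom(-,q^!\omega_0[1])=\DD(-)(1)[2]$. For $\CF,\CG\in D(X)$, let $\mu:i^*\CG\otimes i^!\CF\to i^!(\CG\otimes\CF)$ be adjoint to $\CG\otimes i_*i^!\CF\to\CG\otimes\CF$.

\begin{definition}\label{def_g}
For $\CF\in D(X)$, the maps $\alpha:i^*\DD\CF\to\DD i^!\CF$ and $g:\psi\DD\CF\to\DD'\psi\CF$ are adjoint to the pairings
\begin{gather*}
i^*\DD\CF\otimes i^!\CF\xrightarrow{\mu}i^!(\DD\CF\otimes\CF)\to\omega_0,\\
\psi\DD\CF\otimes\psi\CF\to\psi(\DD\CF\otimes\CF)\to\psi\omega_X\xrightarrow{\mathrm{cosp}}q^!\omega_0[1].
\end{gather*}
\end{definition}

The map $g$ depends only on $j^*\CF$. Its shift by $[-1]$ is the map in Theorem \ref{thm_main}. In the setting of \cite{Zho25a} it is the map $g$ defined there, since the trace used there is identified with $\mathrm{cosp}$ in Step 2 of the proof of \cite[Theorem 5.8]{Zho25a}.

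The map $\alpha$ is the usual one, and it is an isomorphism for meromorphic $\CF$. Indeed, the other adjoint of its pairing is $i^!\CF\to i^!\DD\DD\CF\simeq\DD i^*\DD\CF$, which is an isomorphism by biduality on $X$. The claim follows by biduality on $X_0$.

The next lemma uses the linearity of $\iota$ over $D(X_0)$, which is also the starting point of the proof of \cite[Theorem 5.8]{Zho25a}.

\begin{lemma}\label{lem_square}
There is a canonical commutative square, natural in $\CF\in D(X)$:
\[\begin{tikzcd}[column sep=large]
q^*i^*\DD\CF\arrow[r,"\mathrm{sp}"]\arrow[d,"\alpha"'] & \psi\DD\CF\arrow[d,"g"]\\
q^*\DD i^!\CF\arrow[r,"\DD'(\mathrm{cosp})"] & \DD'\psi\CF.
\end{tikzcd}\]
\end{lemma}

\begin{proof}
Let $\CG\in D(X)$. Let $\gamma:q^*i^*\CG\otimes\psi\CF\to\psi(\CG\otimes\CF)$ be $\mathrm{sp}\otimes\id$ followed by the lax monoidal structure. It is $i^*$ of the projection formula map for $\tilde\jmath$. Let $\gamma_0$ be $i^*$ of the projection formula map for $j$. Consider
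\[\begin{tikzcd}[column sep=large]
q^*i^*\CG\otimes\psi\CF\arrow[r,"\id\otimes u"]\arrow[d,"\gamma"'] & q^!(i^*\CG\otimes i^*j_*j^*\CF)\arrow[r,"\id\otimes\partial"]\arrow[d,"\gamma_0"] & q^!(i^*\CG\otimes i^!\CF)[1]\arrow[d,"\mu"]\\
\psi(\CG\otimes\CF)\arrow[r,"u"] & q^!i^*j_*j^*(\CG\otimes\CF)\arrow[r,"\partial"] & q^!i^!(\CG\otimes\CF)[1].
\end{tikzcd}\]
Projection formula maps are compatible with the composition $j=q\tilde\jmath$, so $q_*\gamma=\gamma_0$. The left square therefore commutes by \eqref{eq_lin} and the naturality of $u$.

For the right square, tensor the triangle $i_*i^!\CF\to\CF\to j_*j^*\CF$ with $\CG$. The identity of $\CG\otimes\CF$ extends to a map from this triangle to the corresponding triangle for $\CG\otimes\CF$. The space of such extensions is contractible, because $R\mathrm{Hom}(i_*(-),j_*(-))=0$. Its outer components restrict to $\mu$ and $\gamma_0$ on $X_0$. This gives the right square.

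Now take $\CG=\DD\CF$ and compose with $\DD\CF\otimes\CF\to\omega_X$. By \eqref{eq_var}, the two paths around the rectangle become the pairings adjoint to $g\circ\mathrm{sp}$ and to $\DD'(\mathrm{cosp})\circ\alpha$.
\end{proof}

\begin{theorem}\label{thm_dual}
Let $\CF\in\Dm(X)$. Then $g$ is an isomorphism. Taking cones in Lemma \ref{lem_square} gives a canonical isomorphism $h:\Phi\DD\CF\isoto\DD(\Phi\CF\piwa)(1)$ and the isomorphism of triangles \eqref{eq_main}.
\end{theorem}

\begin{proof}
We first show that $q_*g$ is an isomorphism. We may replace $\CF$ by $j_!j^*\CF$. By adjunction, Lemma \ref{lem_square} gives a commutative square
\[\begin{tikzcd}
i^*\DD\CF\arrow[r]\arrow[d,"\alpha"'] & q_*\psi\DD\CF\arrow[d,"q_*g"]\\
\DD i^!\CF\arrow[r] & q_*\DD'\psi\CF.
\end{tikzcd}\]
The top map is an isomorphism by \eqref{eq_twist}, as $\DD\CF\simeq j_*j^*\DD\CF$. For $N\in D(X_0)$, applying $\mathrm{Hom}(N,-)$ to the bottom map gives, by \eqref{eq_var} and \eqref{eq_lin}, the composite
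\[\mathrm{Hom}(N\otimes i^!\CF[1],\omega_0[1])\xrightarrow{\partial}\mathrm{Hom}(N\otimes q_*\psi\CF,\omega_0[1])\xrightarrow{\theta}\mathrm{Hom}(q^*N\otimes\psi\CF,q^!\omega_0[1]).\]
The first arrow is bijective because $i^*\CF=0$. The second is bijective by Lemma \ref{lem_adj} and the projection formula. So the bottom map is an isomorphism. Since $\alpha$ is one too, so is $q_*g$.

Apply this to the meromorphic complex $j_!(j^*\CF\otimes\CV_H)$. By \eqref{eq_twist}, its pairing in Definition \ref{def_g} is the tensor product of the pairing for $\CF$ with $V_H^\vee\otimes V_H\to\Lambda$. Its map $g$ is therefore $g_\CF\otimes V_H^\vee$. As $V_H^\vee\cong V_H$, we get $q_*(\mathrm{cone}(g_\CF)\otimes V_H)=0$ for all $H$. By \eqref{eq_detect}, $g_\CF$ is an isomorphism.

For arbitrary $\CF\in\Dm(X)$, both vertical maps in Lemma \ref{lem_square} are now isomorphisms. The cone of the top row is $\phi\DD\CF$. By \eqref{eq_var} and Lemma \ref{lem_underlying}.2, the cone of the bottom row is $\DD'(\phi\CF\piwa)$. Shifting by $[-1]$ gives $h$ and \eqref{eq_main}.
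\end{proof}

By Corollary \ref{cor_fin} and Lemma \ref{lem_underlying}.2, all the duals in this theorem are ordinary Verdier duals on underlying complexes. We finish with t-exactness, adapting the argument of \cite[4.4.2]{BBDG}.

\begin{theorem}\label{thm_exact}
Let $\CF\in\Dm(X)$.\\
(1) If $j^*\CF$ lies in ${}^pD^{\leq0}$ (resp.\ ${}^pD^{\geq0}$), so does $\Psi\CF$.\\
(2) If $\CF$ lies in ${}^pD^{\leq0}$ (resp.\ ${}^pD^{\geq0}$), so does $\Phi\CF$.
\end{theorem}

\begin{proof}
(1) Suppose $j^*\CF\in{}^pD^{\leq0}$. Working locally, we may assume that $X=\Spa A$ and $\CF=F^\an$. By Corollary \ref{cor_fin} and Lemma \ref{lem_underlying}.1, we may also assume that an open subgroup $H$ acts trivially on all $\CH^n\psi\CF$. The complex
\[E=R\Gamma(H,\psi\CF)\simeq i^*j_*(j^*\CF\otimes\CV_H)\]
lies in ${}^pD^{\leq0}$, by Theorem \ref{thm_gabber}.3 and Proposition \ref{prop_comp}.1. Since $H$ has $\ell$-cohomological dimension one, the Hochschild--Serre spectral sequence gives injections
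\[(\CH^{n-1}\psi\CF)(-1)\cong H^1(H,\CH^{n-1}\psi\CF)\hookrightarrow\CH^nE.\]
So $\CH^n\Psi\CF=\CH^{n-1}\psi\CF$ has support of dimension at most $-n$, as required. If $j^*\CF\in{}^pD^{\geq0}$, apply this to $\DD\CF$ and use $g$.

(2) The functor $i^*$ preserves ${}^pD^{\leq0}$. So the triangle $\Psi\CF\to\Phi\CF\to i^*\CF\to$ and (1) give the assertion for ${}^pD^{\leq0}$. The other assertion follows using $h$, since the Iwasawa twist does not change the isomorphism class of the underlying complex.
\end{proof}

\section{Counterexamples}\label{sec_counter}

This section shows that the remaining hypotheses of Theorem \ref{thm_main} cannot be dropped. We take $\Lambda=\FF_\ell$. If $\cha K=p>0$ and $b$ is an analytic function, let $\CL_b$ be the direct image of $\Lambda$ under the covering $y^p-y=b$. It is a self-dual local system of rank $p$. Such coverings are a known source of non-algebraic sheaves (\textit{cf.}\ \cite{Han20}).

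\begin{lemma}\label{lem_entire}
Suppose $\cha K=p>0$ and $\ell\neq p$. There is an entire function $b(z)$ such that $H^1_c(\AAA^1,\CL_b)$ has countably infinite dimension.
\end{lemma}

\begin{proof}
We compute with Berkovich spaces (\cite{Ber93}). Let $\CL$ be a local system on $\AAA^1$ and $U$ an open disc centred at $0$. The complement of $U$ is connected and non-compact, so $H^0_c(\AAA^1-U,\CL)=0$. Hence $H^1_c(\AAA^1,\CL)$ is the increasing union of the groups $H^1_c(U,\CL)$.

If $b_n$ is a polynomial of degree $pn+1$, the curve $y^p-y=b_n$ has genus $(p-1)pn/2$ and one point at infinity. So $H^1_c(\AAA^1,\CL_{b_n})$ has dimension $(p-1)pn$. Start with $b_1=z^{p+1}$. Given $b_n$, choose an open disc $U_n$ of radius at least $n$, containing the previous ones, with $H^1_c(U_n,\CL_{b_n})=H^1_c(\AAA^1,\CL_{b_n})$. Then put $b_{n+1}=b_n+az^{p(n+1)+1}$, with $a\neq0$ so small that the new term has norm at most $2^{-n}$ on $U_n$.

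The limit $b$ is entire. On $U_n$ the series $v=-\sum_{k\geq0}(b-b_n)^{p^k}$ converges, and $v^p-v=b-b_n$. So $\CL_b\cong\CL_{b_n}$ on $U_n$, and $H^1_c(U_n,\CL_b)$ has dimension $(p-1)pn$.
\end{proof}

The sheaf in (1) below is the one used in \cite[Remark 3.2]{Zho25a} to show that constructibility can fail.

\begin{proposition}\label{prop_counter}
(1) For every $K$, there is a Zariski-constructible perverse sheaf $\CF$ on $\Gm$ such that $\CH^1\Psi_{\id}\CF$ is infinite.\\
(2) If $\cha K=p>0$ and $\ell\neq p$, there is a local system $\CL$ on $\Gm$ such that the same holds for $\CF=\CL[1]$, although $j_!\CF$ is Zariski-constructible on $\AAA^1$.\\
In both cases $\Psi_{\id}\CF=\Phi_{\id}j_!\CF$ does not lie in ${}^pD^{\leq0}$, and its linear dual is not isomorphic to $\Psi_{\id}\DD\CF$.\\
(3) If instead $\ell=\cha K$, then $\Psi_f(\Lambda[2])\notin{}^pD^{\leq0}$ for the projection $f:\AAA^2\to\AAA^1$.
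\end{proposition}

\begin{proof}
(1) Let $\CF$ be the sum of skyscraper sheaves at a sequence of distinct classical points tending to $0$. Then $\CH^1\Psi\CF=\CH^0\psi\CF$ contains $(R^0j_*\CF)_0=\prod\Lambda/\bigoplus\Lambda$.

(2) Regard $z=1/t$ as a coordinate on $W=\PP^1-\{0\}$. Take $\CL_b$ on $W$ as in Lemma \ref{lem_entire}, and let $\CL$ be its restriction to $\Gm$. By Poincar\'e duality (\cite[\S7.3]{Ber93}), $H^1(W,\CL_b)$ is dual to $H^1_c(W,\CL_b)$, so it is uncountable. The exact sequence
\[H^1_c(W,\CL_b)\to H^1(W,\CL_b)\to(R^1j_*\CL)_0\]
shows that $(R^1j_*\CL)_0$ is infinite. On the other hand, $\CH^0\psi\CL$ has dimension at most $p$, because each $p_H$ is connected over small punctured discs. So the first term of the exact sequence
\[H^1(G,\CH^0\psi\CL)\to(R^1j_*\CL)_0\to(\CH^1\psi\CL)^G\]
is finite. Hence $\CH^1\Psi\CF=\CH^1\psi\CL$ is infinite.

In both cases $\DD\CF\cong\CF$ and $\Psi\CF\in D^{\geq0}$. The linear dual of $\Psi\CF$ has non-zero cohomology in degree $-1$, so it is not isomorphic to $\Psi\DD\CF$.

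(3) Use coordinates $(t,x)$ with $f=t$, and fix $a\in K$. We claim that the torsor $y^p-y=(x-a)/t$ has non-zero class in $(\CH^1\psi\Lambda)_{(0,a)}$. Otherwise it has a section over $p_H^{-1}\{0<|t|\leq\epsilon,\ |x-a|\leq\epsilon\}$ for some $H$ and $\epsilon$. On a classical fibre with $|t|<\epsilon$, the Taylor series of this section is $-\sum_{k\geq0}((x-a)/t)^{p^k}$, up to a constant. This series does not converge on $|x-a|\leq\epsilon$, a contradiction. So $\CH^0\Psi(\Lambda[2])=\CH^1\psi\Lambda$ is non-zero at every classical point of the line $X_0$.
\end{proof}

\begin{remark}\label{rmk_nodef}
In positive characteristic, allowing more coverings of the punctured disc does not restore finiteness for all Zariski-constructible sheaves. Let $\psi'$ be any theory of nearby cycles which is local on $X$, depends only on the restriction to $X^\times$, commutes with proper direct image, and agrees with $i^*$ on locally constant complexes when $f$ is smooth. Let $f:\AAA^1\times\PP^1\to\AAA^1$ be $(t,z)\mapsto t$, and let $\CF$ be the extension by zero of $\CL_{b(tz)}$ from $\AAA^1\times\AAA^1$. Over $\Gm$, the substitution $z\mapsto tz$ makes the family constant. Hence $R\Gamma(\PP^1,\psi'\CF)\cong R\Gamma_c(\AAA^1,\CL_b)$, which is infinite. But $\psi'\CF$ is constant of rank $p$ on $\AAA^1$. So its stalk at $\infty$ is infinite.
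\end{remark}

\end{document}
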